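# $k$-Coloring $P_5$-free Graphs in One Sweep

Claude

*Autonomous unpublished manuscript*

**Abstract**

A short, self-contained proof is given that, for each fixed integer $k$, the $k$-colorability of a $P_5$-free graph can be decided in polynomial time. The algorithm orders the vertices by repeated graph search and then colors them one at a time, discarding equivalent partial colorings. It also handles color lists, and it returns a coloring whenever one exists.

## 1 Introduction

A graph is *$k$-colorable* if its vertices can be given colors from $\{1,\ldots,k\}$ so that adjacent vertices receive different colors. Deciding this is NP-complete in general [14], and much work has gone into finding graph classes where it is easier. Among the most studied are the *$P_t$-free* graphs, which have no induced path on $t$ vertices. Table 1 shows the situation for fixed $k$ and $t$; for the columns with $t\ge 6$, see [3], [7], and [12].

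| $k\backslash t$ | $\le 5$ | 6 | 7 | $\ge 8$ |
|---|---|---|---|---|
| 3 | P | P | P | ? |
| 4 | P | P | $NP_c$ | $NP_c$ |
| $\ge 5$ | P | $NP_c$ | $NP_c$ | $NP_c$ |

Table 1: Complexity of $k$-coloring a $P_t$-free graph

This paper concerns the first column, which is due to Hoàng, Sawada, and Shu [11] and to Kamiński and Lozin [13]; see also their joint paper [10]. It is essential that $k$ be fixed, since otherwise the problem is NP-complete [15].

The earlier proofs known to us all start from a dominating structure of bounded size. In [10] and [11] this is the dominating clique or $P_3$ of Bacsó and Tuza [1]. The other vertices are split into sets according to their neighbors in it, a branching procedure separates these sets two at a time, and the algorithm recurses on each set in each branch. The algorithms for more general problems in [9] and [16] build on the same plan, and the one in [6] first proves its own substitute for the theorem of [1]. Closest to our approach is that of Brettell, Horsfield, and Paulusma [4]. They combine [1] with Ramsey's theorem and a lemma on gluing branch decompositions to bound the mim-width, and then invoke the general algorithm of [5].

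We show that no small dominating structure is needed. The boundary of the neighborhood of *any* connected set, however large, is already simple (Claim 1). Growing such a set one vertex at a time leads to an ordering of the vertices along which a plain left-to-right dynamic program runs in polynomial time. The pairwise separation of sets and the recursion on coloring instances both disappear, and the proof uses no outside result.

Several ingredients are borrowed. Claim 1 for a single vertex is essentially Claim 3.1 of [16], and a similar device appears in [9]. The extension to connected sets reflects the known fact that contracting an edge preserves $P_5$-freeness (see [9]), and growing a connected set recalls the path argument of Gyárfás [8]. Grouping vertices by their first neighbor in a sequence is done in [10], and induction on the clique number in [4] and [6]. Storing one partial solution for each behavior across a cut is standard [2, 5]. Our contribution is the ordering of Theorem 1 and the short proof that it yields.

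The running time is $O(n^{4k^2})$, compared with $O(n^{k2^{4k-2}})$ in [11]. We do not claim the fastest algorithm: Rzążewski [17] notes that [6] gives $n^{O(k)}$, and proves a matching lower bound under the Exponential Time Hypothesis.

Section 2 sets up the terminology. Section 3 describes the algorithm and proves that it is correct and runs in polynomial time.

## 2 Background and Definitions

Throughout, $G=(V,E)$ is a finite simple graph with $n\ge 1$ vertices, and $G(A)$ is the subgraph induced by $A\subseteq V$. A set is *stable* if no two of its vertices are adjacent. We write $N[K]$ for the set of vertices that lie in $K$ or have a neighbor in $K$. As in [11], we solve a list version of the problem.

DEFINITION 1 *In the* restricted $k$-list coloring problem, *each vertex $v$ has a list $l(v)\subseteq\{1,\ldots,k\}$. A* coloring *of a set $A\subseteq V$ gives each $v\in A$ a color from $l(v)$, with adjacent vertices colored differently. The problem asks whether $V$ has a coloring.*

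DEFINITION 2 *Given a coloring of $A$, the* residual list *of a vertex $b\notin A$ is $l(b)$ minus the colors of the neighbors of $b$ in $A$. Two colorings of $A$ are* equivalent *if they give every vertex outside $A$ the same residual list.*

We will color the vertices in some order, remembering partial colorings only up to equivalence. The order matters. For example, take $r$ disjoint edges $a_1b_1,\ldots,a_rb_r$ with all lists $\{1,2,3\}$. If the vertices $a_i$ come first, we meet $3^r$ inequivalent colorings. In the order $a_1,b_1,a_2,b_2,\ldots$ there are never more than three. The next definition measures this difference.

DEFINITION 3 *Let $J\subseteq I$ and let $B$ be disjoint from $I$. Then $J$* represents $I$ on $B$ *if every vertex of $B$ with a neighbor in $I$ has a neighbor in $J$. A set $A\subseteq V$ has* width at most $w$ *if every stable set $I\subseteq A$ is represented on $V-A$ by a subset of at most $w$ vertices. An ordering of $V$ has* width at most $w$ *if each of its initial segments does.*

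## 3 The Algorithm

Let $G$ be a $P_5$-free graph with lists $l(v)\subseteq\{1,\ldots,k\}$. The algorithm has three steps.

1. If $G$ has a clique on $k+1$ vertices, report that there is no coloring and stop.

2. Find an ordering $v_1,\ldots,v_n$ of $V$ of width at most $4(k-1)$.

3. Let $T_0$ consist of the empty coloring. For $i=1,\ldots,n$, extend each member of $T_{i-1}$ by giving $v_i$ each color of its residual list in turn. Form $T_i$ by keeping one of the resulting colorings from each equivalence class. Return a member of $T_n$, or report that there is no coloring if $T_n$ is empty.

Step 2 is carried out in Section 3.1, and Step 3 is analyzed in Section 3.2.

### 3.1 Ordering the Vertices

The following claim is the only place where an induced $P_5$ has to be found.

CLAIM 1 *If $G$ is $P_5$-free and $G(K)$ is connected, then $N[K]$ has width at most 2.*

PROOF: Let $I\subseteq N[K]$ be stable, and let $J$ be a minimal subset that represents $I$ on $V-N[K]$. Suppose that $J$ contains three vertices $a_1,a_2,a_3$. By minimality, each $a_i$ has a neighbor $b_i\notin N[K]$ that is adjacent to no other vertex of $J$. Since $b_i$ has no neighbor in $K$, the vertex $a_i$ is not in $K$, and so it has a neighbor in $K$.

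For $j=2,3$, let $Q_j$ be a shortest path from $a_1$ to $a_j$ with all interior vertices in $K$. This path is induced, and it has at least three vertices because $I$ is stable. If $b_1$ and $b_2$ are nonadjacent, then $b_1,Q_2,b_2$ is an induced path. If they are adjacent, then $b_2,b_1,Q_3$ is an induced path. Either path has at least five vertices, a contradiction. □

THEOREM 1 *Let $q\ge1$. If $G$ is $P_5$-free and has no clique on $q+1$ vertices, then $G$ has an ordering of width at most $4(q-1)$. Such an ordering can be found in $O(qn^2)$ time.*

PROOF: We use induction on $q$. If $q=1$, there are no edges and every ordering has width 0. Let $q\ge2$. We may assume that $G$ is connected: if the components are listed one after another, then each initial segment splits at most one of them.

Use breadth-first search to number the vertices $u_1,\ldots,u_n$ so that each $u_t$ with $t\ge2$ has an earlier neighbor. Put $Y_0=\{u_1\}$, and for $1\le t\le n$ put

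$$Y_t=N[\{u_1,\ldots,u_t\}],\qquad X_t=Y_t-Y_{t-1}.$$

The sets $Y_0,X_1,\ldots,X_n$ partition $V$. Every $Y_t$ has width at most 2; this is trivial for $t=0$ and is Claim 1 otherwise.

Since $u_t\in Y_{t-1}$, every vertex of $X_t$ is adjacent to $u_t$. Hence $G(X_t)$ has no clique on $q$ vertices, and by induction it has an ordering of width at most $4(q-2)$. Order $V$ by listing $u_1$ and then $X_1,\ldots,X_n$, each in the order just obtained.

Let $A$ be a nonempty initial segment. Then $Y_{t-1}\subseteq A\subseteq Y_t$ for some $t\ge1$. For any stable set $I\subseteq A$, we can represent:

- $I\cap Y_{t-1}$ on $V-Y_{t-1}$ by at most 2 vertices, by the width of $Y_{t-1}$;
- $I\cap X_t$ on $V-Y_t$ by at most 2 vertices, by the width of $Y_t$;
- $I\cap X_t$ on $X_t-A$ by at most $4(q-2)$ vertices, by the width of the ordering of $G(X_t)$.

Every edge from $I$ to $V-A$ falls under one of these three cases. So the union of the three representing sets represents $I$ on $V-A$, and it has at most $4(q-1)$ vertices.

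Finally, the components and the sets $X_t$ can be found in $O(n^2)$ time. The recursion has at most $q$ levels, and the calls on any one level work on disjoint vertex sets. The total time is therefore $O(qn^2)$. □

### 3.2 Coloring Along the Ordering

Let $v_1,\ldots,v_n$ be an ordering of width at most $w$, and let $A_i=\{v_1,\ldots,v_i\}$. Step 3 only uses colors from residual lists, so every member of $T_i$ is a coloring of $A_i$.

CLAIM 2 *Every coloring of $A_i$ is equivalent to a member of $T_i$, and $|T_i|\le(n+1)^{kw}$.*

PROOF: The first statement holds for $i=0$. Let $i\ge1$ and let $f$ be a coloring of $A_i$. By induction, the restriction of $f$ to $A_{i-1}$ is equivalent to some $g\in T_{i-1}$. Thus $f(v_i)$ is in the residual list of $v_i$ under $g$, and Step 3 extends $g$ by this color. The extension leaves the same residual lists as $f$, and a coloring equivalent to it is kept in $T_i$.

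For the second statement, take any coloring of $A_i$. The vertices of color $c$ form a stable set, which is represented on $V-A_i$ by a subset $J_c$ of at most $w$ vertices. The residual list of $b\notin A_i$ consists of those $c\in l(b)$ for which $b$ has no neighbor in $J_c$. So the sets $J_1,\ldots,J_k$ determine the equivalence class, and there are at most $(n+1)^w$ choices for each of them. □

By Claim 2, $T_n$ is nonempty exactly when $V$ has a coloring. Step 1 rejects only graphs that have no coloring, and any graph that passes it satisfies Theorem 1 with $q=k$. Hence $w=4(k-1)$ is attained in Step 2, and every $T_i$ has polynomial size. We have proved:

THEOREM 2 *For each fixed $k\ge1$, there is a polynomial time algorithm that, given a $P_5$-free graph with lists contained in $\{1,\ldots,k\}$, finds a coloring from these lists or correctly reports that none exists.*

Taking every list to be $\{1,\ldots,k\}$ gives the following.

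COROLLARY 1 *For each fixed $k\ge1$, one can test a $P_5$-free graph for $k$-colorability in polynomial time, and find a $k$-coloring if there is one.*

It remains to make the running time explicit, with $k$ fixed. Step 1 takes $O(n^{k+1})$ time by exhaustive search, and Step 2 takes $O(n^2)$ time. In Step 3 we store each coloring together with its residual lists; the sets $J_c$ are never computed. Each of the $n$ rounds forms at most $k(n+1)^{4k(k-1)}$ extensions. Building them, and removing equivalent ones by radix sort on the residual lists, costs $O(n)$ time per extension. The whole algorithm thus runs in time $O(n^{4k(k-1)+2})$, which is $O(n^{4k^2})$.

## References

[1] G. Bacsó and Zs. Tuza, Dominating cliques in $P_5$-free graphs, *Period. Math. Hungar.* 21 (1990) 303–308.

[2] R. Belmonte and M. Vatshelle, Graph classes with structured neighborhoods and algorithmic applications, *Theoret. Comput. Sci.* 511 (2013) 54–65.

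[3] F. Bonomo, M. Chudnovsky, P. Maceli, O. Schaudt, M. Stein, and M. Zhong, Three-coloring and list three-coloring of graphs without induced paths on seven vertices, *Combinatorica* 38 (2018) 779–801.

[4] N. Brettell, J. Horsfield, and D. Paulusma, Colouring $(sP_1+P_5)$-free graphs: a mim-width perspective, arXiv:2004.05022.

[5] B.-M. Bui-Xuan, J. A. Telle, and M. Vatshelle, Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems, *Theoret. Comput. Sci.* 511 (2013) 66–76.

[6] M. Chudnovsky, J. King, M. Pilipczuk, P. Rzążewski, and S. Spirkl, Finding large $H$-colorable subgraphs in hereditary graph classes, *SIAM J. Discrete Math.* 35 (2021); arXiv:2004.09425.

[7] M. Chudnovsky, S. Spirkl, and M. Zhong, Four-coloring $P_6$-free graphs, *Proc. SODA 2019*.

[8] A. Gyárfás, Problems from the world surrounding perfect graphs, *Zastos. Mat.* 19 (1987) 413–441.

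[9] C. Henderson, E. Smith-Roberge, S. Spirkl, and R. Whitman, Maximum $k$-colourable induced subgraphs in $(P_5+rK_1)$-free graphs, arXiv:2410.08077.

[10] C. T. Hoàng, M. Kamiński, V. Lozin, J. Sawada, and X. Shu, Deciding $k$-colorability of $P_5$-free graphs in polynomial time, *Algorithmica* 57 (2010) 74–81.

[11] C. T. Hoàng, J. Sawada, and X. Shu, $k$-Colorability of $P_5$-free graphs, arXiv:cs/0609083.

[12] S. Huang, Improved complexity results on $k$-coloring $P_t$-free graphs, *European J. Combin.* 51 (2016) 336–346.

[13] M. Kamiński and V. Lozin, Polynomial-time algorithm for vertex $k$-colorability of $P_5$-free graphs, arXiv:cs/0607115.

[14] R. M. Karp, Reducibility among combinatorial problems, in *Complexity of Computer Computations*, Plenum (1972) 85–103.

[15] D. Král', J. Kratochvíl, Zs. Tuza, and G. J. Woeginger, Complexity of coloring graphs without forbidden induced subgraphs, *Lecture Notes in Comput. Sci.* 2204 (2001) 254–262.

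[16] D. Lokshtanov, P. Rzążewski, S. Saurabh, R. Sharma, and M. Zehavi, Maximum partial list $H$-coloring on $P_5$-free graphs in polynomial time, arXiv:2410.21569.

[17] P. Rzążewski, Parameterized complexity of $k$-Coloring in graphs with no long induced paths, arXiv:2608.17835.
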